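\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\dic{\mathrm{Dic}}
\newcommand\eps{\varepsilon}
\newcommand\zz{\mathbb{Z}}
\newcommand\nn{\mathbb{N}}

\title{Lempel-Ziv: the one-bit catastrophe can be total}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lagarde and Perifel constructed an infinite binary word whose LZ'78 compression ratio jumps from $0$ to at least $1/6075$ when one bit is put in front of it, and asked whether it can jump to $1$. We show that it can: there is an infinite word $w$ with $\rho_{\sup}(w)=0$ and $\rho_{\inf}(0w)=1$. The ratio of the first $n$ letters of $w$ can be kept below $f(n)/\log n$ if and only if $f$ tends to infinity (Theorem~\ref{thm:total}).

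This comes from an asymptotically exact trade-off for finite words. Let $\Phi(c)=\bigl(\sqrt c\,(c+4)^{3/2}-c^2\bigr)/6-c$.
\begin{itemize}
\item If $w$ has length $n$ and at most $g$ blocks, then $0w$ has at most
$$(1+o(1))\,\frac n{\log n}\,\Phi\Bigl(\frac{g\log^2n}{n}\Bigr)\le\Bigl(\frac43+o(1)\Bigr)\sqrt{ng}$$
blocks (Theorem~\ref{thm:upper}).
\item The first bound is attained, up to a factor $1+o(1)$, whenever $g/\sqrt n\to\infty$ (Theorem~\ref{thm:lower}). In particular the constant $4/3$ is optimal.
\end{itemize}
\end{abstract}

\section{Introduction}

Take a file that LZ'78 shrinks to almost nothing, and add one bit at its beginning. How much of the compression can be lost? Lagarde and Perifel~\cite{LP} proved that the compressed file may then occupy a small constant fraction of the original size. We prove that all of the compression can be lost, and we determine how the worst possible loss depends on the compressibility of the original file.

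\subsection*{Sensitivity of Ziv-Lempel algorithms}

The algorithm LZ'78~\cite{ZL78} cuts a word into blocks, each of which extends an earlier block by one letter. The ``one-bit catastrophe'' question, popularised by Lutz and stated for example in~\cite{LS}, asks whether one extra letter can change the compression ratio of an infinite word. The answer given in~\cite{LP} is a word with $\rho_{\sup}(w)=0$ and $\rho_{\inf}(0w)\ge1/6075$. For finite words, the same paper shows that
$$|\dic(0w)|\le3\sqrt{|w|\cdot|\dic(w)|},$$
where $\dic$ denotes the set of blocks, and that this is tight up to a constant factor as long as $|\dic(w)|=O(|w|/\log^2|w|)$. It leaves open whether $\rho_{\inf}(0w)=1$ can be reached.

Sensitivity to edits has since been studied for many compressors. Akagi, Funakoshi and Inenaga~\cite{AFI} gave a systematic treatment, which includes lower bounds for LZ'78 under substitutions and deletions. Over large alphabets, Fujie et al.~\cite{FSNI} showed that one edit can create a linear number of LZ'78 blocks. Similar catastrophes affect the Burrows-Wheeler transform~\cite{GILRSU}, whereas LZ'77 is stable even under several edits~\cite{BHLZ,Inenaga}. To our knowledge, the bounds of~\cite{LP} have remained the best ones for the original question on binary words.

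\subsection*{The exact price of one bit}

Let $w$ have length $n$ and $g$ blocks. We show that the worst case for $0w$ is governed by the parameter $c=g\log^2n/n$. If $c\to0$ and $g/\sqrt n\to\infty$, the largest possible number of blocks of $0w$ is asymptotic to $\frac43\sqrt{ng}$. If $c$ is constant, the largest possible compression ratio of $0w$ tends to an explicit value $\Phi(c)<1$; for example $\Phi(1)\approx0.697$. If $c\to\infty$, however slowly, this ratio tends to $1$. The same curve $\Phi$ describes infinite words.

Several ideas come from~\cite{LP}: superposing the two parsings, listing the prefixes of words with few repeated factors, steering the parsing with gadgets, and using the fact that blocks ending at the same place have different lengths. Two further ingredients remove the constant losses. First, the parsing of $0w$ along a list of prefixes turns out to be a noisy version of Bulgarian solitaire, which gives the exact size of its blocks. Second, we interleave many lists of prefixes and perturb their lengths at random. This keeps the two parsings apart at the cost of a vanishing proportion of gadgets.

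\subsection*{Organization of the paper}

Section~\ref{sec:results} gives the definitions and the results, and Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:solitaire} contains the estimate on Bulgarian solitaire. It is used in Section~\ref{sec:lower}, which proves the lower bound for finite words. Section~\ref{sec:infinite} treats infinite words.

\section{Lempel-Ziv, compression and results}\label{sec:results}

\subsection{Basic notations}

Words are binary and indexed from $0$, and $\lambda$ is the empty word. We write $x[i..j)$ for $x[i]\cdots x[j-1]$, and $x_{<j}$ for $x[0..j)$. \emph{Position} $j$ of a word is the point that follows its first $j$ letters. A \emph{run} is a maximal factor made of equal letters. The symbol $\log$ denotes the logarithm in base $2$.

\subsection{LZ'78}

The algorithm maintains a \emph{dictionary}, initially $\{\lambda\}$, and a \emph{pending word}, initially $\lambda$. Each letter read is appended to the pending word. If the result is not in the dictionary, it is inserted and becomes a \emph{block}; we then say that there is a \emph{cut}, and the pending word is set back to $\lambda$. Thus the dictionary is prefix-closed and the blocks are distinct. The set of blocks of $w$ is $\dic(w)$, and the \emph{compression ratio} of $w$ is
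$$\rho(w)=\frac{|\dic(w)|\log|\dic(w)|}{|w|}.$$
For an infinite word, $\rho_{\inf}(w)$ and $\rho_{\sup}(w)$ are the lower and upper limits of $\rho(w_{<n})$. A word of length $n$ has at most $(1+o(1))n/\log n$ blocks~\cite{LZ76}, so $\rho_{\sup}(w)\le1$.

\subsection{Results}

We first answer the question of~\cite{LP}, with the best possible rate.

\begin{theorem}\label{thm:total}
There is an infinite word $w$ such that
$$\rho_{\sup}(w)=0\quad\text{and}\quad\rho_{\inf}(0w)=1.$$
More precisely, let $f$ be a positive function. There is an infinite word $w$ with $\rho_{\inf}(0w)=1$ and $\rho(w_{<n})\le f(n)/\log n$ for all large $n$ if and only if $f(n)\to\infty$.
\end{theorem}

The other results involve the function
$$\Phi(c)=\int_0^1\frac{4y\,dy}{1+\sqrt{1+4y/c}}=\frac{\sqrt c\,(c+4)^{3/2}-c^2}{6}-c .$$
The integral shows that $\Phi$ increases strictly from $\Phi(0)=0$ to $\Phi(\infty)=1$, and that $\Phi(c)/\sqrt c$ decreases from $4/3$. In particular $c\sim c'$ implies $\Phi(c)\sim\Phi(c')$. The function $\Phi$ will arise through the identity
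\begin{equation}\label{eq:phi}
\int_0^lH_m(s)\,ds=\frac{l^2}{2m}\,\Phi\Bigl(\frac{2m^2}{l}\Bigr),
\end{equation}
where
$$H_m(s)=\sqrt{m^2+2s}-m=\frac{2s}{m+\sqrt{m^2+2s}}.$$

\begin{theorem}\label{thm:upper}
Uniformly over letters $a$ and words $w$ of length $n$ with $|\dic(w)|\le g$,
$$|\dic(aw)|\le(1+o(1))\,\frac n{\log n}\,\Phi\Bigl(\frac{g\log^2n}{n}\Bigr)\le\Bigl(\frac43+o(1)\Bigr)\sqrt{ng}.$$
\end{theorem}

Our main result is the matching lower bound.

\begin{theorem}\label{thm:lower}
Let $g=g(n)$ satisfy $g/\sqrt n\to\infty$. For every large $n$ there is a word $w$ of length $n$ such that $|\dic(w)|\le g$ and
$$|\dic(0w)|\ge(1-o(1))\,\frac n{\log n}\,\Phi\Bigl(\frac{g\log^2n}{n}\Bigr).$$
\end{theorem}

Every word of length $n$ has $\Omega(\sqrt n)$ blocks, so only the lowest order of magnitude of $g$ is left out. For infinite words the trade-off reads as follows.

\begin{theorem}\label{thm:curve}
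Let $0<c<\infty$. If an infinite word $w$ satisfies $\limsup\rho(w_{<n})\log n\le c$, then $\rho_{\sup}(0w)\le\Phi(c)$. Some word satisfying this hypothesis has $\rho_{\inf}(0w)=\Phi(c)$.
\end{theorem}

\subsection{Parsings of $w$ and $aw$}

Following~\cite{LP}, we align $w$ with its copy in $aw$, and call the parsing of $w$ \emph{green} and that of $aw$ \emph{red}. The same colours apply to blocks, cuts, dictionaries and pending words. The parsings are \emph{synchronised} when both pending words are empty. A word is \emph{available} for a colour if all its proper prefixes are in the dictionary of that colour but the word itself is not.

\section{Upper bound}\label{sec:upper}

The green dictionary is a tree, in which a vertex $v$ is traversed by as many green blocks as there are vertices in its subtree. If this number is $s$, we shall see that $v$ accounts for about $H_m(s)$ red blocks of length greater than $m$, at most. The first lemma says that the best trees are then unions of paths of equal length.

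\begin{lemma}\label{lem:tree}
Consider a rooted tree with $g$ non-root vertices $v$, and let $s(v)$ be the size of the subtree of $v$. Let $l\ge2$ be an integer with $\sum_vs(v)\le gl/2$. For every concave nondecreasing function $F$,
$$\sum_vF(s(v))\le\frac gl\sum_{s=1}^lF(s).$$
\end{lemma}

\begin{proof}
Write $\psi(s)=F(s)-\alpha-\beta s$ and $\Psi(s)=\psi(1)+\dots+\psi(s)$, with $\alpha,\beta$ chosen so that $\psi(l)=\Psi(l)=0$. Then $\beta\ge0$, since $F$ is nondecreasing. Let $s_0$ be the first positive integer with $\psi(s_0)\ge0$; we have $s_0<l$. By concavity, $\psi$ is increasing on $[1,s_0]$, nonnegative on $[s_0,l]$ and nonpositive after $l$. Hence $\Psi\le0$ on $[1,l]$, and $\psi(s+1)\ge\Psi(s)/s$ for $s<l$. So $\Psi(s)/s$ is nondecreasing on $[1,l]$.

We claim that the sum of $\psi(s(v))$ over a subtree of size $S\le l$ is at most $\Psi(S)$. Indeed, if the children of its root have subtrees of sizes $S_i$, then by induction this sum is at most
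$$\psi(S)+\sum_i\Psi(S_i)\le\psi(S)+\Psi(S-1)=\Psi(S).$$
The vertices outside such subtrees have $s(v)>l$, so $\psi(s(v))\le0$ for them. Therefore $\sum_v\psi(s(v))\le0$, and
$$\sum_vF(s(v))\le g\Bigl(\alpha+\beta\,\frac{l+1}2\Bigr)=\frac gl\sum_{s=1}^lF(s).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:upper}
Let $|w|=n\ge1$, $g=|\dic(w)|$ and $l=\lceil2n/g\rceil$. For every integer $m\ge0$,
$$|\dic(aw)|\le2^{m+1}+g\,(3+\ln l)+\frac gl\sum_{s=1}^lH_m(s).$$
\end{proposition}

\begin{proof}
We discard the first red block, the red blocks that straddle a green cut, and those contained in the final green pending word, whose length is at most $g$. This removes at most $3g$ blocks. We also discard the fewer than $2^{m+1}$ red blocks of length at most $m$. Each remaining red block lies inside a green block.

For $v\in\dic(w)$, let $s(v)$ be the number of green blocks with prefix $v$, so that $\sum_vs(v)\le n$. Put $\Lambda(v)=\sqrt{m^2+2\min(s(v),l)}$. A letter that ends the prefix $v$ of its green block receives the weight $1/\Lambda(v)$. Weights are nondecreasing along a green block, and vary by a factor at most $l$.

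Consider a remaining red block, of length $k$. Let its first and last letters end the prefixes $v'$ and $v$, and put $\mu=\Lambda(v)/\Lambda(v')\le1$. Its weight is at least $\mu k/\Lambda(v)$, so
$$1-\text{weight}\le\mu\Bigl(1-\frac k{\Lambda(v)}\Bigr)+1-\mu\le\Bigl(1-\frac k{\Lambda(v)}\Bigr)_++\ln\frac1\mu .$$
The terms $\ln(1/\mu)$ add up to at most $\ln l$ in each green block. The red blocks with a given $v$ are distinct suffixes of $v$, so their lengths $k>m$ are distinct. Their terms $(1-k/\Lambda(v))_+$ therefore add up to at most $(\Lambda(v)-m)^2/2\Lambda(v)$. The number of remaining blocks is thus at most
$$g\ln l+\sum_v\frac{2s(v)+(\Lambda(v)-m)^2}{2\Lambda(v)}=g\ln l+\sum_vF(s(v)),$$
where $F$ equals $H_m$ on $[0,l]$ and follows the tangent of $H_m$ at $l$ afterwards. Lemma~\ref{lem:tree} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\Phi$ is increasing, we may take $g=|\dic(w)|$; then $l\to\infty$. Passing to a subsequence, we may assume that $c=g\log^2n/n$ has a limit in $[0,\infty]$. If it is infinite, we use the general bound $(1+o(1))n/\log n$. If it is zero, Proposition~\ref{prop:upper} with $m=0$ gives $(\frac43+o(1))\sqrt{ng}$, which is asymptotic to $\Phi(c)\,n/\log n$. Otherwise we take $m=\lfloor\log n-2\log\log n\rfloor$. The first two terms of the proposition are then $o(n/\log n)$, and the third is evaluated by~\eqref{eq:phi}.
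\end{proof}

\section{A noisy Bulgarian solitaire}\label{sec:solitaire}

A move of Bulgarian solitaire takes one card from each pile and forms a new pile with these cards. If the pile formed at time $i$ has size $d(i)$, then the numbers of piles and of cards just before move $j$ are
$$Bd(j)=\#\{i<j:\ i+d(i)\ge j\},\qquad\sigma(j)=\sum_{i<j}\bigl(i+d(i)-j+1\bigr)_+,$$
and the rule of the game is $d=Bd$. It is classical that a game with about $M^2/2$ cards ends close to a staircase of height $M$, after $O(M^2)$ moves~\cite{Brandt,Igusa,Etienne}; see also the survey~\cite{Drensky}. We need a one-sided version of this, which tolerates errors at each move and takes only $O(M)$ moves. Inequality~\eqref{eq:oleinik} in its proof is a discrete analogue of Oleinik's estimate for conservation laws~\cite{Oleinik}.

\begin{lemma}\label{lem:solitaire}
For every $\zeta\in(0,1)$ there is $\delta\in(0,\zeta]$ with the following property. Let $d:\zz\to\nn$ have finite support and let $M\ge1/\delta$ be an integer. If
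$$d(j)\le Bd(j)+\delta M\quad\text{and}\quad\sigma(j)\le M^2/2$$
for all $j\in[j_0-M/\delta,j_0]$, then $d(j_0)\le(1+\zeta)M$.
\end{lemma}

\begin{proof}
Let $r=\lceil20/\zeta\rceil$, and let $1/\delta$ be an even integer, large in terms of $r$. Put $W=M/\delta$ and assume $j_0=0$.

\emph{Truncation.} For $j'\le j$, at most $\sigma(j')/(j-j'+1)$ indices $i<j'$ satisfy $i+d(i)\ge j$. Taking $j'=j-M$ gives $Bd\le3M/2$, hence $d\le2M$, on $[M-W,0]$. Let $f=\min(d,2M)$. If $M-W/2\le j\le0$, an index counted in $Bd(j)$ but not in $Bf(j)$ is smaller than $M-W$, and there are at most $\delta M$ such indices. So $f\le Bf+\phi$ on $[M-W/2,0]$, where $\phi=\lfloor2\delta M\rfloor$.

Define $f_0=f$ and $f_{q+1}=Bf_q+\phi$. For $q\le r$ we have $f_q\le2M+q\phi\le3M$. Since $B$ is monotone and $Bf(j)$ only counts indices in $[j-2M,j)$, induction gives $f\le f_q$ on $[(2q+1)M-W/2,0]$.

\emph{Regularity.} We claim that, for all $j$,
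\begin{equation}\label{eq:oleinik}
f_q(j+u)\le f_q(j)+1\qquad(1\le u\le q).
\end{equation}
With $F(i)=i+f_q(i)$, the definition of $B$ gives
$$f_{q+1}(j+u)-f_{q+1}(j)=u-\#\{i:\ j\le F(i)<j+u\}.$$
This proves the claim for $f_1$. Assume it for $f_q$ and let $u\le q+1$. Let $i_2$ be the least index with $F(i_2)\ge j+u$, and $i_1$ the largest index below $i_2$ with $F(i_1)<j$. Every index strictly between them is counted above. If there were fewer than $u-1$ of them, we would have $i_2-i_1\le u-1\le q$, hence $F(i_2)-F(i_1)\le u$, a contradiction. The claim follows.

\emph{Conclusion.} Suppose that $y=f(0)=d(0)$ exceeds $(1+\zeta)M$. If $f(j)\le Bf(j)+\phi$ and $f(j)>\phi$, the leftmost index $i$ counted in $Bf(j)$ satisfies $f(j)-\phi\le j-i\le f(i)$. Applying this $r^2$ times from $0$ yields points spaced between $M$ and $2M$ apart, at which $f_r\ge f\ge y-r^2\phi$. By~\eqref{eq:oleinik},
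$$f_r\ge y-r^2\phi-2M/r-1\quad\text{on }I=(-r^2M,0].$$
On the other hand, the sum of $Bf_q$ over $(A,0]$ is at most the sum of $f_q$ over $(A-3M,0]$. With $I'=(-(r^2+3r)M,0]$, we get $\sum_If_r\le\sum_{I'}f+r\phi|I'|$. Each $i\in I'$ with $i\le-2M$ contributes at least $f(i)^2/2$ to $\sum_{I'}\sigma\le|I'|M^2/2$. By the Cauchy-Schwarz inequality, $\sum_{I'}f\le|I'|M+4M^2$. Altogether
$$y\le r^2\phi+\frac{2M}r+1+\Bigl(1+\frac3r\Bigr)(M+r\phi)+\frac{4M}{r^2}\le(1+\zeta)M$$
for $\delta$ small enough, a contradiction.
\end{proof}

\section{Lower bound}\label{sec:lower}

With infinite words in view, we show how to extend any word that has been left in a suitable state. The \emph{spine} of a dictionary is the largest $q$ such that it contains $1^q$. Comparing the parsings of $w$ and $0w$, we call $w$ \emph{$(h,\kappa)$-clean} if:
\begin{itemize}
\item the parsings are synchronised at the end of $w$, and no block of either colour contains $0^h$;
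\item the green spine exceeds the red spine by exactly one, and is at most $\kappa$;
\item $w$ has at most $\kappa$ runs of ones longer than $\kappa$.
\end{itemize}
The word $01$ has green blocks $0,1$ and red blocks $0,01$. It is therefore clean for all $h\ge2$ and $\kappa\ge1$.

Throughout the section $n\to\infty$, and the integers $l$ and $h$ depend on $n$ as follows:
\begin{equation}\label{eq:param}
\boxed{\begin{gathered}
L=\log n,\qquad L^{1.9}\le l=o(\sqrt n),\qquad N=\lfloor2n/l^2\rfloor,\\
h\to\infty,\qquad h=o(\log N),\qquad\theta=(\log N)^{-2/3}.
\end{gathered}}
\end{equation}

\begin{proposition}\label{prop:main}
For large $n$, every $(h,n^{1/4})$-clean word $w_0$ has an extension $w_0v$ that is $(h+3,40(n^{1/4}+N^{1/5}l))$-clean, with $|v|=(1+o(1))n$ and the following property. Every prefix $v'$ of $v$ with $|v'|\ge\theta n$ creates
\begin{itemize}
\item at most $(1+o(1))\,2|v'|/l$ green blocks, and
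\item at least $(1-o(1))\,\Phi(2L^2/l)\,|v'|/L$ red blocks.
\end{itemize}
The estimates are uniform in $w_0$ and $v'$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $g\le n/\log^{1.9}n$, since $\Phi$ tends to $1$ at that point. Fix $\eps>0$ and apply the proposition with $2n$ in place of $n$, $l=\lceil2(1+\eps)n/g\rceil$, $h=\lceil\sqrt{\log N}\rceil$ and $w_0=01$. The prefix of length $n$ of $w_0v$ has at most $g$ green blocks, and it has the required number of red blocks up to a factor $1+\eps$. Now let $\eps$ tend to $0$ slowly.
\end{proof}

\subsection{Overview of the proof}

We use about $N$ \emph{base words}, and the green blocks are essentially their prefixes of length up to $l$. Each prefix is a \emph{pass} over its base word. The red dictionary is prepared so that, initially, it can read about $m$ letters from any position of a base word, where $m\le(1+\eps)L+o(\sqrt l)$. Each red block that starts at a position increases this reach by one. The reaches then obey the inequalities of Lemma~\ref{lem:solitaire}, and a position followed by $s$ more passes accounts for about $H_m(s)$ red blocks.

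This fails if many passes have their first red cut at the same position, because the red blocks starting there grow as fast as the green ones. So we must prevent the red pending word at the end of a pass from having the same length too often. To this end we occasionally repeat the length of a pass, at random. The red parsing of a pass must not learn of these choices too early. We ensure this by grouping the base words in \emph{batches} and visiting the words of a batch in turn, with a gadget that erases the red pending word after each round. Within a batch, information then flows in one direction only.

It suffices to prove Proposition~\ref{prop:main} with $O(\eps)$ in place of $o(1)$, for each small fixed $\eps>0$, and then to let $\eps$ tend to $0$ slowly. We put
$$\gamma=\eps^2,\qquad\zeta=\eps^6,$$
and take $\delta$ from Lemma~\ref{lem:solitaire}. Constants in $O(\cdot)$ are absolute, those in $O_\eps(\cdot)$ may depend on $\eps$, and $n$ is large in terms of $\eps$.

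\subsection{Families of base words}

A family consists of $K$ batches, each of which is a list $x_1,\dots,x_T$ of base words. It comes with an integer $D$ and two multiples $m_0<m$ of $D$. We will have $m=o(l)$, and we put $l_0=m\lceil\eps l/m\rceil$.

A base word is the \emph{header} $10^{h+2}1$ followed by $\lceil2l/D\rceil$ \emph{cells} of length $D$, numbered from $0$. A cell has the form $0^h1u1$, where $u$ is a binary \emph{label} of fixed length in which a $1$ has been inserted after every $h-2$ bits. The \emph{tag} of a base word consists of its header and its first $m/D-1$ cells.

A \emph{pass} of $x_t$ is a prefix of $x_t$ of length in $(l_0,2l]$, whose last letter may be complemented. A \emph{round} of a batch is a word $y_1\cdots y_T$ in which $y_t$ is a pass of $x_t$. The boundaries between its passes are \emph{junctions}. A \emph{closed round} is a round followed by $1^q0$ for some $q\ge D$. A round contains neither $1^D$ nor $0^{h+3}$, and it contains $0^{h+2}$ only in its headers. Inside a pass, $10^h1$ occurs only where a cell begins.

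The $j$-th letter of $y_t$ has \emph{address} $(t,j)$, with one exception: the first $h+2$ letters of $y_{t+1}$ continue the numbering of $y_t$, since they do not yet reveal the junction. The letters of $1^q0$ likewise continue the numbering of $y_T$. The address of an occurrence of a word is that of its last letter. In all cases, an occurrence with address $(t,j)$ ends $j$ letters after the beginning of $y_t$.

In an occurrence of a word $b$, call a complete cell \emph{readable} if it lies in $b$ and avoids the first letter and the last $D$ letters of $b$.

\begin{lemma}\label{lem:read}
Let $D<|b|\le m$. Suppose that $b$ occurs in a round and in a closed round, possibly of different batches. The two occurrences have their readable cells at the same places and with the same labels, and there are at least $|b|/D-5$ of them.
\end{lemma}

\begin{proof}
Since $b$ avoids $1^D$, only its last $D$ letters can meet the suffix $1^q0$. A junction that comes before these letters is followed by a whole header inside $b$, so it is present in both occurrences. Away from junctions, cells are located by $10^h1$. The letters outside readable cells are the first one, the last $D$, those of at most one header, and those of at most three incomplete cells.
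\end{proof}

If such a $b$ contains $0^{h+2}$, its address is known as soon as we know which base word this header belongs to. Otherwise, it suffices to know the base word and the number of one readable cell.

\begin{lemma}\label{lem:family}
There are a family and a prefix-closed set $P$ of factors of rounds, all of length at most $m_0$, with the following properties.
\begin{itemize}
\item[(P0)] We have $KT\sim N$, $\theta K\to\infty$, $D^2\le K\le N^{1/5}$, and
$$m\le(1+\eps)L+o(\sqrt l),\qquad\max(D,m-m_0)\le\delta m/2 .$$
The set $P$ contains all factors of passes of length at most $m_0$. It has $o(\theta Nl)$ elements, and at most $Kl$ of them avoid $0^h$.
\item[(P1)] If $b\notin P$ occurs in a round of a batch, then all its occurrences in closed rounds of this batch have the same address.
\item[(P2)] The tags are distinct. A factor of length $m$ of a round occurs in no closed round of another batch.
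\item[(P3)] One of the following holds.
\begin{itemize}
\item[(a)] $P$ contains all factors of rounds of length at most $m_0$, and distinct passes of a base word have distinct suffixes of length $3D$.
\item[(b)] The passes of each base word have only $o(l)$ distinct suffixes of length at most $(1-\zeta)m$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
For (P1) it is enough to consider $|b|\le m_0$, provided we also treat all words of length exactly $m_0$: a longer word has the address of its suffix. Note also that a factor of a round that avoids $0^h$ meets at most one label, so there are $O(D^3)$ such factors per label.

\emph{Case 1: $\log N\ge\sqrt L$.} Let $A=\lceil40/\delta\rceil$, and let $Q$ be a prime between $N^{1/(A+9)}$ and $2N^{1/(A+9)}$. It exceeds every fixed power of $L$. Put
$$T=Q^A,\quad K=\lfloor N/T\rfloor,\quad m_0=(A+5)D,\quad m=(A+14)D.$$
Number the base words by $\tau\in[0,KT)$, each batch consisting of $T$ consecutive numbers. Let $f_\tau\in\mathbb F_Q[X]$ have as coefficients the digits of $\tau$ in base $Q$. Its degree is less than $A+9$, and two polynomials of the same batch differ by a polynomial of degree less than $A$. If $\nu_\tau$ is the number of trailing zero digits of $\tau$ (with $\nu_0=0$), then
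\begin{equation}\label{eq:carry}
f_\tau-f_{\tau-1}=1+X+\dots+X^{\nu_\tau}.
\end{equation}
Let $\alpha_i=i$ for $i<2A$, and $\alpha_i=2A+(i\bmod2A)$ otherwise. Cell $i$ of word $\tau$ has the label $(i,\nu_\tau,f_\tau(\alpha_i))$. Thus $D=(1+o(1))\log Q+O(\log l)$, which gives the bounds on $m$.

The readable cells of a factor of length at most $m$ use distinct points $\alpha_i$, even across a junction. If they lie on both sides of a junction, \eqref{eq:carry} converts all their values into values of a single polynomial. Hence $A$ readable cells determine the base word within its batch, and $A+9$ cells determine it within the family. Labels also give cell numbers. So (P1) and (P2) hold when $P$ is the set of all factors of rounds of length at most $m_0$. A suffix of length $3D$ of a pass reveals a cell number, hence the length of the pass, and also its last letter. This gives (P3a).

A word of $P$ meets at most $A+8$ cells. It is determined by its starting position, its length, the place of its junction, one complementation bit, two values of $\nu$ and $A+8$ field elements. So $|P|=O_\eps(lm^2Q^{A+8})=O_\eps(Nlm^2/Q)$. Finally there are $O_\eps(lQ/D)$ labels, while $K$ is of order $Q^9$. This gives the rest of (P0).

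\emph{Case 2: $\log N<\sqrt L$.} Now $l=n^{1/2-o(1)}$. Let $C=\lfloor\frac15\log N\rfloor$, $K=2^C$ and $T=\lfloor N/K\rfloor$. Let $k$ be least such that $2^k-1\ge\lceil2l/D\rceil$. We use a binary linear recurrence of order $k$ with primitive characteristic polynomial. Its nonzero solutions have least period $2^k-1$, and their factors of length $k$ are distinct within a period~\cite{Golomb}. Let $\pi$ be such a solution. The batches are indexed by $r\in\mathbb F_2^C$, and cell $i$ of the word $x_t$ in batch $r$ has the label $(t,\pi_i+r_{i\bmod C})$. Thus $D=O(\log N)$ and $C=o(k)$. Put
$$m_0=(k+5)D,\qquad m=(k+2C+5)D=o(\sqrt l).$$
Let $P$ consist of the words of length at most $m_0$ that have an occurrence in a round extending at most $3D$ letters past any junction it crosses. Such a word is determined by $t$, by $k+O(1)$ bits and by three offsets of size $O(D)$. So $|P|=O(T2^kD^3)=O(NlD^2/K)$. There are $2T$ labels, and (P0) follows.

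A word that extends more than $3D$ letters past a junction contains a header and a readable cell, which give its address. So does a word of length $m_0$ that contains $0^{h+2}$. Any other word of length $m_0$ has $k$ consecutive readable cells, which give $t$ and, within the batch, their numbers. This proves (P1).

A factor of length $m$ has, among its readable cells, either the first $C$ cells of a base word or $k+C$ consecutive cells. The former determine $r$, so that the tags are distinct. For the latter, suppose that the same $k+C$ bits start at cell $i$ in batch $r$ and at cell $i'$ in batch $r'$. The solution $e_j=\pi_{i+j}+\pi_{i'+j}$ then satisfies $e_j=e_{j+C}$ for $0\le j<k$, hence for all $j$. As $C<2^k-1$, it is zero. So $i=i'$ and $r=r'$, which proves (P2). Finally, the number of suffixes in (P3b) is $O(D^22^{(1-\zeta)m/D})=l^{1-\zeta+o(1)}$.
\end{proof}

Note that $m\to\infty$, $T\to\infty$ and $m=o(\theta l)$.

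\subsection{Construction}

Put $\kappa=\lceil n^{1/4}\rceil+3Kl$, and call a run of ones \emph{long} if it is longer than $\kappa$. Our first gadget synchronises the parsings.

\begin{lemma}\label{lem:reset}
Suppose that a word has at most $\kappa$ long runs, does not end with one, and has both spines at least $10\kappa$. Then there is $q\in[2\kappa+1,6\kappa+3]$ such that appending $1^q0$ synchronises the parsings. This creates at most two blocks of each colour and does not change the spines.
\end{lemma}

\begin{proof}
Fix a colour. No block ends with $01^{2\kappa+1}$. Otherwise its prefixes would give $\kappa+1$ blocks, each containing the beginning of a different long run. Similarly, at most $2\kappa+1$ blocks have the form $1^i0$, since those with $i>\kappa$ contain the ends of different long runs.

Now append ones. If the pending word contains a $0$, a cut occurs after $e\le2\kappa+1$ of them. If the pending word is $1^i$, then $i\le\kappa$ and we put $e=-i$. For each $q$ in the given range, the pending word after $1^q$ is $1^{q-e}$, because $0\le q-e\le10\kappa$. The final $0$ produces a cut except for at most $2\kappa+1$ values of $q$. There are two colours and $4\kappa+3$ values.
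\end{proof}

We call this word $1^q0$ a \emph{reset}. Two other gadgets separate synchronised parsings.
\begin{itemize}
\item Let the green spine be $s+1$ and the red spine $s$. Append the $q$ green \emph{spine blocks} $1^{s+2},\dots,1^{s+q+1}$. The red parsing creates $1^{s+1},\dots,1^{s+q}$ and is left with the pending word $1^q$. Both spines increase by $q$.
\item Let $z$ be a tag such that $z1^{i+D}$ is available in green and $z1^i$ is available in red, where $i\ge1$, and let the red spine be at least $D$. Appending $z1^{i+D}$ creates these two blocks and leaves the red pending word $1^D$. The same can then be done with $i+1$. We call this the \emph{shifter} of $z$.
\end{itemize}
Suppose that $u$ is available in green and $1^Du$ is available in red. Appending a shifter (or $D$ spine blocks) and then $u$ creates these two blocks and restores synchronisation. We call this operation \emph{inserting $u$ in green}.

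A \emph{schedule} for a batch is a choice of integers $\xi_{t,a}\in[0,\gamma m]$, one for each $t\le T$ and each multiple $a\ge l_0$ of $m$. The lengths $j\in(a,a+\xi_{t,a}]$ are said to be \emph{doubled} for $x_t$. List the passes $x_t[0..j)$ for $j=l_0+1,l_0+2,\dots$, and after each pass of doubled length insert the same pass with its last letter complemented. Let $y_{t,p}$ be the $p$-th term of this list. For $p\le l-l_0$ we have
\begin{equation}\label{eq:length}
l_0+p-\gamma l\le|y_{t,p}|\le l_0+p .
\end{equation}
The schedules will be chosen in Lemma~\ref{lem:spread}.

Let $P^+$ be the union of $P$ with the prefixes of $z$ and of $1^Dz$, for all tags $z$. The word $v$ is produced by the following algorithm, starting from $w_0$.
\begin{enumerate}
\item Append $10\kappa$ spine blocks, the letter $0$, and a reset.
\item For each word of $P^+$ that avoids $0^h$, by increasing length, append this word and a reset.
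\item Append the other words of $P^+$, by increasing length.
\item For each batch in turn, do the following.
\begin{enumerate}
\item For each base word $x$ of the batch, with tag $z$, insert $z1,\dots,z1^D$ in green, using the shifter of the previous tag (or spine blocks, for the very first tag). Then insert $x[0..j)$ in green for $|z|<j\le l_0$, using the shifter of $z$.
\item \emph{Main phase.} For $p=1,\dots,l-l_0$, append the round $y_{1,p}\cdots y_{T,p}$ and a reset.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:construction}
For any schedules, the algorithm is well defined, each $y_{t,p}$ is a green block, and $w_0v$ is $(h+3,12\kappa)$-clean. When a main phase begins, the red dictionary contains $P$, and it contains no factor of length greater than $m$ of a round of the current batch.
\end{lemma}

\begin{proof}
Long runs come only from $w_0$, from resets and from spine blocks. There are at most $n^{1/4}+2+(Kl+2D)+D+Kl\le\kappa$ of them, so Lemma~\ref{lem:reset} always applies. Only spine blocks change the spines, which end up at most $n^{1/4}+10\kappa+D^2\le12\kappa$.

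Each word of Step~2 is read from a synchronised state, with its proper prefixes in both dictionaries, so it ends up in both. No block contains $0^h$ at the end of that step. Hence each word of Step~3 is available in both colours when it is appended.

After Step~3, no block properly extends a tag $z$ or a word $1^Dz$. In a closed round, a tag occurs only at the beginning of a pass of its own base word, where it is followed by $0$ and is not preceded by $1^D$. So a main phase affects neither the shifters nor the words to be inserted for later batches. All insertions of Step~4(a) are therefore legitimate, and each $y_{t,p}$ is available in green when it is appended. No block contains $0^{h+3}$, since this word does not occur between two consecutive synchronisations.

A factor of length greater than $m$ of a round contains $0^h$ and avoids $1^D$. Consider a red block that contains $0^h$ and precedes the main phase. It has length at most $m$, or begins with $1^D$, or begins with $z1$ for a tag $z$, or is a factor of a closed round of an earlier batch. By the previous paragraph and (P2), it is not such a factor.
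\end{proof}

\subsection{Proof of the main proposition}

Fix a batch and one of its words $x=x_t$, and write $\ell_p=|y_{t,p}|$. Positions are counted from the beginning of the pass of $x$. The \emph{entry word} and the \emph{exit word} of a pass are the red pending words at its beginning and at its end.

For $0\le i\le l$, let $d_p(i)$ be the length of the longest prefix of $x[i..|x|)$ that is in the red dictionary after $p$ rounds of the main phase. Put $d_p(i)=0$ for other $i$. Lemma~\ref{lem:construction} and (P1) give two facts.
\begin{itemize}
\item[(F1)] We have $m_0\le d_0(i)\le m$ for $0\le i\le l$. For $d_0(i)<k\le d_p(i)$, the block $x[i..i+k)$ was created in one of the first $p$ rounds. It started at position $i$ of a pass of $x$ of length greater than $i+k-D$. Different values of $k$ come from different rounds, so $d_p(i)\le m+p$.
\item[(F2)] Let $u$ be an entry word and $m<j\le l$. If $u\,x[0..j)$ is in the red dictionary after $p$ rounds, then at least $j-m$ of the first $p$ passes of $x$ have entry word $u$. Indeed, each word $u\,x[0..e)$ with $m<e\le j$ was created in the main phase, at address $(t,e)$.
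\end{itemize}

We first bound the size of the red blocks. This holds for every schedule.

\begin{lemma}\label{lem:size}
For $\gamma l\le i\le\ell_p$,
$$d_p(i)\le(1+2\zeta)\sqrt{m^2+2(1+\gamma)(\ell_p-i)} .$$
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:solitaire} to $d=d_p$. Let $\gamma l/2\le j\le\ell_p$. By (F1), $d(j)-m$ is at most the number of red blocks that end at position $j$, before the end of a pass of $x$, in the first $p$ rounds. These blocks are distinct.

Those that start before the pass have the form $u\,x[0..j)$ with distinct entry words $u$. By (F2) there are at most $l/(j-m)=O_\eps(1)$ of them. The others have the form $x[j'..j)$ with $m_0<j-j'\le d(j')$. Such indices $j'$ are counted in $Bd(j)$, and so are the $m_0$ indices in $[j-m_0,j)$. Therefore
$$d(j)\le Bd(j)+m-m_0+O_\eps(1)\le Bd(j)+\delta m .$$

Next, $\sigma(j)$ counts the pairs $(j',k)$ with $j'<j\le j'+k$ and $k\le d(j')$. At most $m(m+1)/2$ of them have $k\le m$. By (F1), the others are red blocks that cover the $j$-th letter, in distinct rounds whose pass of $x$ is longer than $j-D$. Among the first $p$ passes, at most $(1+\gamma)(\ell_p-j)+m$ are that long. Hence
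$$2\sigma(j)\le m^2+3m+2(1+\gamma)(\ell_p-j).$$
Let $M_0$ be the square root in the statement, and $M=\lceil M_0+3+4/\delta\rceil$. Then $m\le M=o(l)$, so the interval $[i-M/\delta,i]$ lies in the range considered. On this interval, $2\sigma\le M_0^2+(3+4/\delta)M\le M^2$. Thus $d(i)\le(1+\zeta)M\le(1+2\zeta)M_0$.
\end{proof}

\begin{corollary}\label{cor:end}
In the pass $y_{t,p}$, the red pending words at positions in $[\ell_p-2m,\ell_p]$ have length at most $(1+3\zeta)m$. The red blocks that end at positions in $(\ell_p-2m,\ell_p]$ have length between $(1-\zeta)m$ and $(1+3\zeta)m$.
\end{corollary}

\begin{proof}
Let $\ell_p-2m\le j<\ell_p$, and let $k$ be the length of the pending word at position $j$. By~\eqref{eq:length}, $j>\gamma l+m+p$. By (F1) and (F2), the pending word therefore starts at a position at least $\gamma l$. Lemma~\ref{lem:size} gives
$$k\le(1+2\zeta)\bigl(m+2(k+2m)/m\bigr),$$
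so $k\le(1+2\zeta)m+O(1)$. Adding one letter gives the upper bounds. The blocks in question are factors of the pass and are not in $P$, so they are longer than $m_0$.
\end{proof}

The next lemma is the reason for using batches and resets. Addresses are ordered lexicographically.

\begin{lemma}\label{lem:causal}
Let $t<T$. Suppose that two schedules agree for $x_1,\dots,x_{t-1}$ and double the same lengths up to $j$ for $x_t$. Then, in each round, the letters with address at most $(t,j)$ form the same word and have the same red cuts under both schedules.
\end{lemma}

\begin{proof}
Either the $p$-th pass of $x_t$ is the same under both schedules and is followed by a header, or it is longer than $j$ under both. So these letters and their addresses are the same.

For the cuts we use induction on time. Each round starts synchronised. At each of these letters, the red parsing tests whether a factor $b$ of the round, ending at this letter, is in its dictionary. The answer is positive if $b$ was there before the main phase, and in particular if $b\in P$. Otherwise, by (P1), it is positive exactly when $b$ was created at the same address in an earlier round. By induction this is the same event under both schedules.
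\end{proof}

\begin{lemma}\label{lem:spread}
There is a schedule with the following property. For each $t<T$ and each interval of length $\zeta m$, only $O(\gamma l)$ passes of $x_t$ have an exit word whose length lies in this interval.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:causal}, the exit words of $x_t$ do not depend on the choices made for later words. So we may treat $t=1,\dots,T-1$ in turn. Choose the integers $\xi_a=\xi_{t,a}$ independently and uniformly in $[0,\gamma m]$, and let $E_p$ be the length of the exit word of $y_{t,p}$. We claim that, for $1\le p'\le p-2m$,
\begin{equation}\label{eq:pair}
\Pr\bigl(|E_p-E_{p'}|\le\zeta m\bigr)=O(\zeta/\gamma).
\end{equation}

Let $n(a)$ be the number of terms of length at most $a$ in the list of passes. Let $a$ be the first multiple of $m$ with $n(a)\ge p-2m$. The value of $a$ is determined by the $\xi_{a'}$ with $a'<a$. We condition on it and on all the variables except $\xi_a$, which remains uniform. By minimality of $a$,
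$$(1-\gamma)m\le p-n(a)\le2m .$$
Hence $\ell_{p'}\le a<\ell_p\le a+2m$. By Lemma~\ref{lem:causal}, the conditioning fixes $E_{p'}$. It also fixes the length $k$ of the pending word at position $a$ of $y_{t,p}$.

As $p-n(a)>2\gamma m$, the pass $y_{t,p}$ comes after all the passes of length at most $a+\xi_a$. Delete from the list the $\xi_a$ extra passes due to $\xi_a$. The resulting list does not depend on $\xi_a$, it contains each length at most twice, and $y_{t,p}$ is its term of rank $p-\xi_a$. So $\ell_p$ takes any given value with probability at most $2/(\gamma m)$.

By Corollary~\ref{cor:end}, the number $q$ of red blocks that end at positions in $(a,\ell_p]$ is at most $3$, and
$$\bigl|E_p-(k+\ell_p-a-qm)\bigr|\le9\zeta m .$$
The event in~\eqref{eq:pair} thus confines $\ell_p$ to four fixed intervals of length $20\zeta m$. This proves the claim.

The expected number of pairs $(p,p')$ with $|E_p-E_{p'}|\le\zeta m$ is therefore $O(ml+l^2\zeta/\gamma)=O(\gamma^2l^2)$. Fix a choice that does not exceed the expectation. An interval of length $\zeta m$ that contains $E_p$ for $S$ values of $p$ gives $S^2$ such pairs, so $S=O(\gamma l)$.
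\end{proof}

From now on each batch uses such a schedule, and we write $d=d_{l-l_0}$. The exit words of $x_{t-1}$ are the entry words of $x_t$, and we deduce that the red parsing cannot skip a large part of a pass.

\begin{lemma}\label{lem:entry}
Let $t\ge2$. In every pass of $x_t$, the red pending word at position $l_0$ starts at a position at least $\gamma l$.
\end{lemma}

\begin{proof}
We first show that, for each $e<\gamma l$, only $O(\gamma l)$ passes have their first red cut at position $e$. If $e=0$ the entry word is empty, and Lemma~\ref{lem:spread} applies. Let $e\ge1$. The blocks $u\,x[0..e)$ ending at these cuts are distinct, hence so are the entry words $u$. By Corollary~\ref{cor:end}, $|u|\le(1+3\zeta)m$.

In case (P3b), all but $o(l)$ of these words have $|u|>(1-\zeta)m$, and Lemma~\ref{lem:spread} applies again.

In case (P3a), we have $|u|+e>m_0$. Suppose that $e>D$ and $|u|\ge3D$. If $|u|+e-1>m$, then $u\,x[0..e-1)$ was created in an earlier round at address $(t,e-1)$. Two passes of $x_{t-1}$ would then end with $u$, contrary to (P3a). So in all cases $|u|$ lies in
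$$[0,3D]\ \cup\ [m_0-D,(1+3\zeta)m]\ \cup\ [m_0-e,m+1-e].$$
This set is covered by $O(1)$ intervals of length $\zeta m$, which proves the assertion.

Now let $i<\gamma l$. A red block that ends at position $i$ either gives the first cut of its pass or is one of the $i$ words $x[i'..i)$. By (F1), $d(i)\le m+i+O(\gamma l)$. Moreover, each entry word is used $O(\gamma l)$ times by Lemma~\ref{lem:spread}, so by (F2) a pending word that starts before the pass cannot go beyond position $m+O(\gamma l)$. Since $\gamma=\eps^2$ and $l_0\ge\eps l$, no pending word that starts before position $\gamma l$ reaches $l_0$.
\end{proof}

\begin{lemma}\label{lem:count}
For $t\ge2$, the number of red blocks that start in the passes of $x_t$ is at least $(1-O(\eps))\,\Phi(2L^2/l)\,l^2/2L$.
\end{lemma}

\begin{proof}
For $l_0<j\le(1-\eps)l$, put $s=l-j$ and give the $j$-th letter of $x$ the weight
$$\omega_j=\frac2{(1+\eps)\bigl(m+\sqrt{m^2+2s}\bigr)} .$$
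The other letters have weight $0$. Consider the blocks described in (F1) that start at a position $i\ge\gamma l$. By Lemma~\ref{lem:size}, $d(i)=o(l)$. If one of these blocks covers a weighted letter $j$, then $l-i\le s+o(l)$, and the same lemma gives $d(i)+1\le(1+\eps)\sqrt{m^2+2s}$. So $\omega_j\le2/(m+1+d(i))$. The lengths of the blocks starting at $i$ are $d_0(i)+1,\dots,d(i)$, and their mean is at most $(m+1+d(i))/2$. Hence the number of these blocks is at least their total weight.

By Lemma~\ref{lem:entry} and Corollary~\ref{cor:end}, a weighted letter $j$ lies in such a block in every pass of length at least $j+2m$. By~\eqref{eq:length}, there are at least $s-\gamma l-2m\ge(1-2\eps)s$ such passes. The number of blocks is therefore at least
$$(1-2\eps)\sum_js\,\omega_j=\frac{1-2\eps}{1+\eps}\sum_{\eps l\le s<l-l_0}H_m(s).$$
In this range $H_m(s)\ge(1-O(\eps))H_L(s)$, because $m\le(1+\eps)L+o(\sqrt l)$. Since $H_L$ is concave and increasing, $\int_0^lH_L\ge lH_L(l)/2$. So the missing values of $s$ account for a fraction $O(\eps)$ of this integral, and~\eqref{eq:phi} gives the result.
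\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Cleanness is given by Lemma~\ref{lem:construction}. Steps~1 to~3, the spine blocks and the resets together contribute $O(\kappa+|P^+|)$ green blocks and $O(\kappa^2+m|P^+|)$ letters. We have $|P^+|\le|P|+3Nm=o(\theta Nl)$ and $\kappa=O(n^{1/4}+N^{1/5}l)$. So they contribute $o(\theta n/l)$ green blocks and $o(\theta n)$ letters.

Apart from this, Step~4(a) uses $O(\eps l)$ green blocks of length $O(\eps l)$ for each base word. By~\eqref{eq:length}, each batch then has $(1\pm O(\eps))Tl^2/2$ letters and at most $(1+O(\eps))Tl$ green blocks. By Lemma~\ref{lem:count} and since $T\to\infty$, it has at least $(1-O(\eps))\,\Phi(2L^2/l)\,Tl^2/2L$ red blocks. There are $K$ batches, with $KT\sim N$, and each has $O(n/K)=o(\theta n)$ letters. Summing over the complete batches contained in $v'$ gives the estimates.
\end{proof}

\begin{remark}
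Theorems~\ref{thm:upper} and~\ref{thm:lower} also give the worst case for one substitution or one deletion. The upper bound uses only that the red blocks are distinct, once the block containing the edit is discarded. The lower bound uses the extra letter only through the clean prefix $01$, whose red version is $001$. This pair can be replaced by $(001110,\,001010)$ or by $(0011,\,001)$. In particular, an edit of any of the three kinds can create $(1-o(1))n/\log n$ blocks in a binary word, which is the maximum possible.
\end{remark}

\section{Infinite words}\label{sec:infinite}

As in~\cite{LP}, we concatenate finite constructions of increasing size. Proposition~\ref{prop:main} controls almost all prefixes of each piece, so we only need the sizes to grow slowly enough. Let $n_0$ be large, $n_{k+1}=\lceil n_k\sqrt{\log n_k}\,\rceil$ and $L_k=\log n_k$.

\begin{lemma}\label{lem:infinite}
Let $(c_k)$ be bounded below by a positive constant, with $c_{k+1}\sim c_k$ and $c_k\le L_k^{0.1}$ for large $k$. There is an infinite word $w$ such that
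$$\rho(w_{<n})\le(1+o(1))\frac{c_k}{\log n}\quad\text{and}\quad\rho(0w_{<n})\ge(1-o(1))\,\Phi(c_k),$$
where $k=k(n)$ satisfies $n_{k-1}/2\le n\le2n_k$.
\end{lemma}

\begin{proof}
Put $l_k=\lceil2L_k^2/c_k\rceil$ and $h_k=3k$. Since $L_{k+1}-L_k\to\infty$, we have $h_k=o(L_k)$, so $(n_k,l_k,h_k)$ satisfies~\eqref{eq:param}. Starting from $01$ and from a large index, apply Proposition~\ref{prop:main} with these parameters for each $k$ in turn, and call $v_k$ the word appended. This is possible because the result of stage $k$ is $(h_{k+1},O(n_k^{1/4}))$-clean, hence $(h_{k+1},n_{k+1}^{1/4})$-clean. Let $w$ be the limit.

Suppose that $w_{<n}$ ends in $v_k$. Then $n_{k-1}/2\le n\le2n_k$, so $\log n\sim L_k\sim L_{k-1}$, and also $l_{k-1}\sim l_k$. The part of $w$ before $v_{k-1}$ has $o(n_{k-1})$ letters and $o(n_{k-1}/l_k)$ green blocks. The same is true of the first $\lceil\theta n_k\rceil$ letters of $v_k$, since $\theta n_k\sim L_k^{-1/6}n_{k-1}$. The proposition applies to $v_{k-1}$, and to the part of $v_k$ that has been read if it is longer than this. Hence $w_{<n}$ has at most $(1+o(1))c_kn/L_k^2$ green blocks and at least $(1-o(1))\Phi(c_k)n/L_k$ red blocks.
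\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:total} and~\ref{thm:curve}]
For every infinite word $w$, Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:ratio}
\rho(0w_{<n})\le\Phi\bigl(\rho(w_{<n})\log n\bigr)+o(1).
\end{equation}
Indeed, let $g=|\dic(w_{<n})|$. If $g\le n/\log^3n$, the left-hand side is $o(1)$. Otherwise $\log g\sim\log n$, so $\rho(w_{<n})\log n\sim g\log^2n/n$.

Theorem~\ref{thm:curve} follows from~\eqref{eq:ratio} and from Lemma~\ref{lem:infinite} with $c_k=c$.

Since $\Phi(c)<1$ for finite $c$, inequality~\eqref{eq:ratio} also shows that $\rho_{\inf}(0w)=1$ forces $\rho(w_{<n})\log n\to\infty$. Conversely, let $f(n)\to\infty$. Choose $c_k\to\infty$ so slowly that the lemma applies and that, for large $k$, we have $2c_k\le f(n)$ for all $n\ge n_{k-1}/2$. The resulting word satisfies $\rho(w_{<n})\le f(n)/\log n$ for large $n$, and $\rho_{\inf}(0w)=1$. It also has $\rho_{\sup}(w)=0$, because $c_k\le L_k^{0.1}$. This proves Theorem~\ref{thm:total}.
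\end{proof}

\section{Future work}

Theorem~\ref{thm:lower} needs an unbounded number of base words, so it does not give the exact constant when $g=O(\sqrt n)$. The upper bound of Theorem~\ref{thm:upper} holds there too, and~\cite{LP} gives words with at most $1.9\sqrt n$ blocks for which $0w$ has at least $0.039\,n^{3/4}$ blocks.

The most natural remaining case is that of the concatenation of all prefixes of a single word, with no gadgets, as proposed in~\cite{LP}. We have not resolved it. What is missing is a substitute for Lemma~\ref{lem:causal}, since the exit word of each pass is then the entry word of the next pass of the same word. There is a numerical hint that the constant $4/3$ persists. For a de Bruijn word of order $12$, the simulation reported in~\cite{LP} finds more than $200{,}000$ red blocks, and the main term of Proposition~\ref{prop:upper} with $m=12$ is about $205{,}000$.

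\end{document}
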